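\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\om}{\omega}
\newcommand{\ri}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

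\title[Local operators in the superintegrable chiral Potts chain]{FRT algebra and local operators in the finite superintegrable chiral Potts chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix elements of all $\ZZ_N$-invariant local operators of the $N$-state superintegrable chiral Potts chain are computed in the Onsager sector of the ferromagnetic state, for every $N$ and every finite length. An operator supported on $\ell$ bonds is shown to couple at most $(N-1)\ell$ Onsager pseudo-spins at a time. This proves the conjectures of Fabricius and McCoy on the form of the correlation functions. The limit of the reduced density matrix is obtained on both sides of the self-dual point.
\end{abstract}

\maketitle

\section{Introduction}
The Onsager algebra goes back to the solution of the Ising model \cite{Ons}. Its best known realization beyond that model is the $N$-state superintegrable chiral Potts chain \cite{vGR}, whose Hamiltonian consists of two terms obeying the Dolan--Grady relations \cite{DG}. The space of states splits into modules called Onsager sectors. The sector $\cS$ of the ferromagnetic state is a tensor product of two-dimensional pseudo-spins, on which the Hamiltonian is a sum of one-body terms with energies $\pm N\varepsilon_k$ \cite{AMPT,Bax88,Dav,AP09}.

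Much less is known about local operators. For $N=2$ they are governed by Wick's theorem, which is not available for $N\geq3$. The order parameter was derived by Baxter \cite{Bax05} (see also \cite{AP11}), and the matrix elements of a single spin between Onsager sectors were found in \cite{IPSTG}. For generic cyclic chains, form factors are expressed as sums of determinants in \cite{GMN}. Fabricius and McCoy \cite{FM} computed the pair correlations for $N=3$ on chains of length $3,4,5$. They conjectured that for every length
\begin{equation}\label{FM}
\langle Z_0Z_1^\dagger\rangle=P_0+\sum_k\frac{P_k(\lambda)}{\varepsilon_k}+(1-\ri\sqrt3)\sum_{k\leq l}\frac{P_{kl}(\lambda)}{\varepsilon_k\varepsilon_l},
\end{equation}
where $\lambda$ is the coupling, $P_0$ is constant, $P_k$ is linear and $P_{kl}$ is real and at most quadratic. They also predicted that, for any $N$, the pair correlation of the infinite chain at distance $R$ is an $(N-1)R$-fold integral. A further conjecture of \cite{FM}, on the reality of the half-chain correlation, was recently proved by Zhu \cite{Zhu}. To our knowledge the first two have remained open.

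In \cite{BBC}, Baseilhac, Belliard and Cramp\'e gave a Faddeev--Reshetikhin--Takhtajan (FRT) presentation of the Onsager algebra, and suggested the FRT viewpoint as a route to the correlation functions of such models. Here we determine how every invariant local operator acts in $\cS$. Theorem \ref{thm1} is an explicit formula for its expectation value in an arbitrary product state of the pseudo-spins, at any finite length; these values determine all its matrix elements. Theorem \ref{thm2} states that an operator on $\ell$ bonds is at most $(N-1)\ell$-body in the pseudo-spins, and Corollary \ref{corFM} proves \eqref{FM} with explicit coefficients. Theorem \ref{thm3} gives the infinite-volume limit and confirms the second prediction for $|\lambda|<1$.

Our tool is a quantum FRT algebra at a root of unity whose classical averages generate the group of the Onsager algebra. We write the states of $\cS$ as matrix product states and separate the variables in their \emph{auxiliary} space. There the eigenvalues of the transfer matrix factorize, so that no Bethe equations occur. Several ingredients are borrowed. Cyclic $L$-operators and their averages are due to \cite{BS,Tar}, and separation of variables to \cite{Skl}, with the cyclic case in \cite{GIPS,GMN}. Multiple integrals for the XXZ chain were found in \cite{JMMN,KMT}; they were derived in the transverse channel in \cite{GKS}, and by separation of variables (for XXX) in \cite{NPT}. Matrix product states and transfer matrices attached to Onsager-integrable chains also appear in \cite{CJ,VMY}.

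The plan is the following. Section 2 deals with the FRT algebra alone. In Section 3 it is used to construct the states of $\cS$. The three theorems are proved in Section 4, and open questions are collected in Section 5.

\section{A cyclic FRT algebra and its separated variables}
In this section, we introduce the monodromy matrices and compute the expectation value of any word in their first column and first row. The outcome is Propositions \ref{word} and \ref{det}. Throughout, $N\geq2$ and $\om=e^{2\pi\ri/N}$.

\subsection{Monodromy matrices and fusion}
Let $\check R(s,t)\in\mathrm{End}(\CC^2\otimes\CC^2)$ fix $|00\rangle$ and $|11\rangle$, and act in the basis $|01\rangle,|10\rangle$ by
\[
\frac1{t-\om s}\begin{pmatrix}(1-\om)s&\om(t-s)\\ t-s&(1-\om)t\end{pmatrix}.
\]
Let $\sX,\sZ$ act on $\CC^N$ with $\sX\sZ=\om\sZ\sX$ and $\sX^N=\sZ^N=1$. Put
\[
\sL(t)=\begin{pmatrix}1&\sX\\-t\sZ&-\sZ\sX\end{pmatrix},\qquad Y(y)=\begin{pmatrix}1&0\\0&y\end{pmatrix},\qquad \cM(z)=\begin{pmatrix}1&1\\-z&-1\end{pmatrix}.
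\]
Rows and columns are labelled $0,1$. Note that $\cM(z)^2=1-z$.

\begin{defn}
A monodromy matrix $T(t)$ is a product of matrices $Y(y)$ and $\sL(t)$, the latter acting on different copies of $\CC^N$. Its average $\mathcal T(z)$ is obtained by the replacements $Y(y)\to Y(y^N)$ and $\sL(t)\to\cM(z)$.
\end{defn}

Direct multiplication shows that $\sL$ and $Y$, hence all monodromy matrices, satisfy
\begin{equation}\label{RTT}
\check R(s,t)\,T_1(s)T_2(t)=T_1(t)T_2(s)\,\check R(s,t).
\end{equation}
Write $T^{[k]}(t)=T_1(t)T_2(\om t)\cdots T_k(\om^{k-1}t)$. For $\epsilon\in\{0,1\}^k$ let $|\epsilon|=\sum_j\epsilon_j$, and let $\mathrm{inv}(\epsilon)$ count the pairs $i<j$ with $\epsilon_i=0$, $\epsilon_j=1$. Set $b_n=\sum_{|\epsilon|=n}\om^{\mathrm{inv}(\epsilon)}|\epsilon\rangle$. For $k=N-1$, embed $\CC^N$ by $\iota|n\rangle=(-1)^n\om^{n(n+1)/2}b_n$, $0\leq n<N$.

\begin{prop}\label{fusion}
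{\rm(i)} One has $\sL^{[N-1]}(\om)\,\iota|n\rangle=\sum_{n'}\iota|n'\rangle\,\sX^n\sZ^{n'}$.

{\rm(ii)} For every monodromy matrix, $\prod_{h=0}^{N-1}T_{ab}(\om^ht)=\mathcal T_{ab}(t^N)$.

{\rm(iii)} Let $u$ be the first column and $v$ the first row of monodromy matrices. Define $U_n,V_n$ by $u(\om)\otimes\cdots\otimes u(\om^{N-1})=\sum_n\iota|n\rangle U_n$ and $V_n=v(\om)\otimes\cdots\otimes v(\om^{N-1})\,\iota|n\rangle$. Then, for any $\epsilon$ with $|\epsilon|=n$,
\begin{align*}
U_n&=(-1)^n\om^{-n(n+1)/2}\,u_1(\om)\cdots u_1(\om^n)\,u_0(\om^{n+1})\cdots u_0(\om^{N-1}),\\
V_n&=v_{\epsilon_1}(\om^{N-1})\cdots v_{\epsilon_{N-1}}(\om).
\end{align*}
\end{prop}
\begin{proof}
The span of the $b_n$ is the joint kernel of the residues at $t=\om s$ of $\check R$ acting on adjacent factors. By \eqref{RTT} it is preserved by $T^{[k]}$. Write $\sL^{[k]}(t)b_n=\sum_{n'}b_{n'}c_{n'n}(-\sZ)^{n'}\sX^n$. Take the component $1^{n'}0^{k-n'}$, use $\mathrm{inv}(\epsilon)=\sum_j(j-1)\epsilon_j-\binom n2$, and move each $\sZ$ to the left. This gives
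\[
\sum_nc_{n'n}\,\om^{\binom n2}\kappa^n=t^{n'}\om^{\binom{n'}2}\prod_{i=0}^{n'-1}(1+\om^i\kappa/t)\prod_{i=n'}^{k-1}(1+\om^i\kappa).
\]
For $k=N-1$ and $t=\om$, the two products combine into $\sum_{n<N}(-\om^{n'-1}\kappa)^n$. This proves (i), and the case $n'=0$ shows that the components of $\iota|n\rangle$ sum to $1$.

For $k=N$ and $n'\in\{0,N\}$, only $n=0$ and $n=N$ occur. So the span of $b_1,\dots,b_{N-1}$ is invariant, and the formula shows that $\sL^{[N]}(t)$ acts on the quotient by $\cM(t^N)$. The action on the quotient is multiplicative, whence (ii).

The formula for $U_n$ is the component $1^n0^{N-1-n}$ of its definition. By \eqref{RTT}, the row $v(\om^{N-1})\otimes\cdots\otimes v(\om)$ equals $v(\om)\otimes\cdots\otimes v(\om^{N-1})$ times a product of matrices $\check R(\om^i,\om^j)$ with $i>j$. These are regular and fix $\iota|n\rangle$. The two middle columns of $\check R(\om s,s)$ coincide, so the components of the reversed row depend only on $|\epsilon|$. Pairing this row with $\iota|n\rangle$ gives $V_n$.
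\end{proof}

\subsection{The transfer matrix}
For $d,\bar d\geq1$ consider, on different spaces,
\begin{equation}\label{TT}
T(t)=Y(y_{2d})\sL(t)\cdots Y(y_1)\sL(t),\qquad \bar T(t)=\sL(t)Y(\bar y_1)\cdots\sL(t)Y(\bar y_{2\bar d}).
\end{equation}
From now on $u$ is the first column of $T$ and $v$ is the first row of $\bar T$, so that the $u$'s commute with the $v$'s. Their averages are denoted by $(\alpha,\beta)^t$ and $(\bar\alpha,\bar\beta)$. The product $\sL Y\sL$ has degree one and a constant $01$ entry. Hence
\begin{equation}\label{deg}
\deg u_0,\deg u_1\leq d,\quad \deg v_0\leq\bar d,\quad\deg v_1<\bar d,\quad u_0(0)=v_0(0)=1,\quad u_1(0)=0,
\end{equation}
and the same conditions hold for the averages. The transfer matrix is $\tau=v_0u_0+v_1u_1=(\bar TT)_{00}$, with average $\Delta=\alpha\bar\alpha+\beta\bar\beta$. Put
\begin{equation}\label{Pi}
K=\frac\beta\alpha,\qquad \bar K=\frac{\bar\beta}{\bar\alpha},\qquad \Pi=\frac1{1+K\bar K}\begin{pmatrix}1&\bar K\\K&K\bar K\end{pmatrix},\qquad \varpi=\Pi_{01}=\frac{\alpha\bar\beta}\Delta .
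\end{equation}

\begin{prop}\label{dense}
The quadruples $(\alpha,\beta,\bar\alpha,\bar\beta)$ obtained from \eqref{TT} are Zariski dense among all quadruples of polynomials satisfying \eqref{deg}.
\end{prop}
\begin{proof}
Both sides have $2d+2\bar d$ parameters. Since $\cM(1)$ has rank one, generically $y_{2d}^N=-\beta(1)/\alpha(1)$ and $\bar y_{2\bar d}^N=\bar\beta(1)/\bar\alpha(1)$. Removing the outer factors and repeating, we recover all $y_i^N$ and $\bar y_i^N$. The map is thus generically finite, hence dominant.
\end{proof}

By Hermite interpolation, for large $d$ the jets of $K$ of a given order on a given finite subset of $\mathbb P^1$ are therefore generic, subject only to $K(0)=0$. For large $\bar d$, the jets of $1/\bar K$ on a given finite subset of $\CC^\times$ are generic as well. We take the parameters generic. Then $\alpha\bar\beta\Delta$ has maximal degree and simple zeros, which avoid $0$, $1$ and any finite set fixed in advance.

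By \eqref{RTT}, each of $u_0(t)$, $v_1(t)$, $\tau(t)$ is a commuting family, and
\begin{align}
(t-\om s)\,u_0(t)u_1(s)&=\om(t-s)\,u_1(s)u_0(t)+(1-\om)s\,u_0(s)u_1(t),\label{uu}\\
(t-\om s)\,v_1(s)v_0(t)&=\om(t-s)\,v_0(t)v_1(s)+(1-\om)t\,v_1(t)v_0(s).\label{vv}
\end{align}

\begin{prop}\label{spec}
The families $u_0,v_1,\tau$ are diagonalizable. The eigenvalues of $\tau(t)$ are the polynomials $\Lambda(t)=\prod_\zeta(1-t/\zeta)$, where $\zeta$ runs over a choice of one $N$-th root of each zero of $\Delta$. All choices occur with the same multiplicity.
\end{prop}
\begin{proof}
By Proposition \ref{fusion}(ii), each family $f$ satisfies $\prod_hf(\om^ht)=F(t^N)$, where $F$ has simple nonzero zeros. These equations on the coefficients of $f$ define a reduced finite scheme. Indeed, a tangent vector $\dot f$ at a scalar solution satisfies $\sum_h(\dot f/f)(\om^ht)=0$. The zeros of $f$ have distinct $N$-th powers, so no poles can cancel in this sum. Thus $\dot f/f$ is constant, hence zero. Diagonalizability follows.

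Let $\sE_\Lambda$ be the spectral projectors of $\tau$, and $\tau_1=(\bar TT)_{10}$. The pair $\tau,\tau_1$ satisfies \eqref{uu}. Taking $s=\zeta$ gives $\sE_\Lambda\tau_1(\zeta)=\sE_\Lambda\tau_1(\zeta)\sE_{\Lambda'}$, where $\Lambda'$ has the root $\om\zeta$ in place of $\zeta$. The averaged matrix of $\bar TT$ is invertible for $z\neq1$, so the average of $\tau_1$ does not vanish at $\zeta^N$, and $\tau_1(\zeta)$ is invertible. Hence $\mathrm{rk}\,\sE_\Lambda\leq\mathrm{rk}\,\sE_{\Lambda'}$, and $N$ such steps force equality.
\end{proof}

\subsection{Separated variables}
Fix $\Lambda$ and let $\phi_\Lambda(w)=\tr(w\sE_\Lambda)/\mathrm{rk}\,\sE_\Lambda$. Let $\Sigma$ be the set of pairs of scalar polynomials $\sigma=(\su,\sv)$ with
\[
\su(0)=1,\qquad \prod_h\su(\om^ht)=\alpha(t^N),\qquad\prod_h\sv(\om^ht)=\bar\beta(t^N).
\]
Let $\sE_\sigma$ be the corresponding joint spectral projectors of $u_0,v_1$. Put $\sB=\su\sv$, of degree $\delta=d+\bar d-1$. Its zeros $\xi_1,\dots,\xi_\delta$ are listed according to a fixed ordering of the zeros of $\alpha\bar\beta$. Define
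\[
\sigma^{+\xi}=\Big(\su(t)\frac{\om^{-1}t-\xi}{t-\xi},\ \sv(t)\Big),\qquad \sigma^{-\xi}=\Big(\su(t),\ \sv(t)\frac{t-\om^{-1}\xi}{t-\xi}\Big),
\]
and, for a function $F$ on $\Sigma$, put $\widehat F=\sum_\sigma F(\sigma)\sE_\sigma$.

\begin{prop}\label{sov}
For $w=u_a(t)$ or $v_a(t)$ one has $w\widehat F\sE_\Lambda=\widehat{wF}\sE_\Lambda$. Here $u_0(t)$ and $v_1(t)$ multiply $F$ by $\su(t)$ and $\sv(t)$, and
\begin{align*}
(u_1(t)F)(\sigma)&=\su(t)\sum_{\su(\xi)=0}F(\sigma^{+\xi})\Res_{\nu=\xi}\frac{t\,\Lambda(\nu)\,d\nu}{\nu(t-\nu)\sB(\nu)},\\
(v_0(t)F)(\sigma)&=\sv(t)\sum_{\sv(\xi)=0\ \mathrm{or}\ \xi=0,\infty}F(\sigma^{-\xi})\Res_{\nu=\xi}\frac{t\,\Lambda(\nu)\,d\nu}{\nu(t-\nu)\sB(\nu)}.
\end{align*}
Moreover, with a constant $C$ independent of $\sigma$,
\begin{equation}\label{meas}
\phi_\Lambda(\sE_\sigma)=C\prod_{i<j}(\xi_j-\xi_i)\prod_j\frac{\xi_j}{\Lambda(\xi_j)}.
\end{equation}
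\end{prop}
\begin{proof}
Let $\su(\xi)=0$. Relation \eqref{uu} at $s=\xi$ gives $\sE_\sigma u_1(\xi)=\sE_\sigma u_1(\xi)\sE_{\sigma^{+\xi}}$. Also $\sE_\sigma\tau(\xi)=\sv(\xi)\sE_\sigma u_1(\xi)$. Therefore
\[
\sE_\sigma u_1(\xi)\widehat F\sE_\Lambda=F(\sigma^{+\xi})\frac{\Lambda(\xi)}{\sv(\xi)}\,\sE_\sigma\sE_\Lambda,
\]
and Lagrange interpolation of $u_1(t)/t$ gives the first formula. For $v_0$, use \eqref{vv} at $t=\xi$, and interpolate at the zeros of $\sv$, at $0$ and at $\infty$ (where leading coefficients are meant). By \eqref{deg}, $\sE_\sigma\tau=\su\,\sE_\sigma v_0$ at all these nodes.

Let $\mathsf m(\sigma)=\phi_\Lambda(\sE_\sigma)$. Cyclicity of the trace gives $\sum_\sigma\mathsf m(\sigma)(\tau(t)F)(\sigma)=\Lambda(t)\sum_\sigma\mathsf m(\sigma)F(\sigma)$. Take for $F$ the indicator function of $\sigma'$, and $t=\xi_j'$. Only one term survives on the left, namely the $\sigma$ which becomes $\sigma'$ when its $j$-th zero is shifted. We get
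\[
\mathsf m(\sigma)\,\Lambda(\xi_j)\,\frac{\xi'_j}{\xi_j}\prod_{i\neq j}\frac{\xi_j'-\xi_i}{\xi_j-\xi_i}=\mathsf m(\sigma')\Lambda(\xi_j').
\]
The leading coefficient in $t$ gives $\mathsf m(\su,\om\sv)=\mathsf m(\su,\sv)$. These moves connect all of $\Sigma$, and \eqref{meas} follows.
\end{proof}

We write $\EE$ for the average over $\Sigma$ with the weights \eqref{meas}, which sum to $1$. The following convention is used for all contours: $x=\nu^N$, a contour is described in the $x$-sphere, and $\nu$ runs over its full preimage. Let $S_0$ be the set of zeros of $\alpha$.

Consider a word $w=u_{a_1}(s_1)\cdots u_{a_M}(s_M)\,v_{a'_1}(s'_1)\cdots v_{a'_M}(s'_M)$, where $(s_j')$ is a permutation of $(s_j)$ and $s_j^N=1$. Attach variables $\nu_1,\dots,\nu_q$ to the letters $u_1$ from left to right. Attach $\nu_{q+1},\dots,\nu_p$ to the letters $v_0$ from right to left. If $\nu_i$ is attached to $u_1(s_j)$, respectively to $v_0(s'_j)$, put
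\begin{equation}\label{ftilde}
\tilde f_i(\nu)=\frac{s_j}{\nu(s_j-\nu)}\prod_{l>j}\frac{\om^{-1}s_l-\nu}{s_l-\nu},\qquad\text{resp.}\qquad
\tilde f_i(\nu)=\frac{s'_j}{\nu(s'_j-\nu)}\prod_{l>j}\frac{s'_l-\om^{-1}\nu}{s'_l-\nu}.
\end{equation}

\begin{prop}\label{word}
One has
\begin{multline*}
\frac{\phi_\Lambda(w)}{\prod_j\Lambda(s_j)}=(-1)^{p-q}\oint\prod_{i=1}^p\frac{\tilde f_i(\nu_i)d\nu_i}{2\pi\ri}\prod_{i<j\leq p}\frac{\nu_j-\nu_i}{\om^{-1}\nu_j-\nu_i}\\
\times\EE\Big[\prod_{j=1}^M\frac{\sB(s_j)}{\Lambda(s_j)}\prod_{i=1}^p\frac{\Lambda(\nu_i)}{\sB(\nu_i)}\Big].
\end{multline*}
Here $x_i$ runs over small positive circles around $S_0$ if $i\leq q$, and around $S_0\cup\{1\}$ if $i>q$. The radii increase with $i$.
\end{prop}
\begin{proof}
By Proposition \ref{sov}, $\phi_\Lambda(w)=\EE[(w1)(\sigma)]$. Fix $\sigma$. For $i>q$, first take instead circles around the zeros of $\bar\beta$, $0$ and $\infty$, with radii decreasing in $i$, and omit the sign. Integrate in the order of the letters, from left to right. At each step the variable is the innermost one, and it encloses only simple poles, at the nodes $\xi$ of Proposition \ref{sov}. Substituting $\xi$ in the remaining factors replaces $\sigma$ by $\sigma^{\pm\xi}$. The integral therefore reproduces $(w1)(\sigma)/\prod_j\Lambda(s_j)$.

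The poles in $x_i$ lie only at the zeros of $\alpha\bar\beta$, at $0,1,\infty$, and at the other $x_j$. Move $x_{q+1},\dots,x_p$ across the sphere, in this order. This gives the stated contours and the sign.
\end{proof}

The last average is a determinant, as for ratios of characteristic polynomials of random matrices \cite{FS}.

\begin{prop}\label{det}
Let $g_j(\nu)=\nu^{j-1}/\prod_{l=1}^M(s_l-\nu)$ for $1\leq j\leq M$. Then
\[
\EE\Big[\prod_{j=1}^M\frac{\sB(s_j)\Lambda(\nu_j)}{\Lambda(s_j)\sB(\nu_j)}\Big]=\frac{\det[(\cG_\Lambda g_j)(\nu_i)]}{\det[g_j(\nu_i)]},
\]
where
\[
(\cG_\Lambda g)(\nu)=g(\nu)-\frac1{\varpi(x)}\sum_{\Lambda(\zeta)=0}\frac{g(\zeta)}{x-\zeta^N}\Res_{z=\zeta^N}\varpi(z).
\]
\end{prop}
\begin{proof}
Both sides are rational in the $s_j$. So we may take the $s_j$ generic and replace the basis $g_j$ by $1/(s_j-\nu)$. Consider the matrix with rows indexed by $t\in\{s_1,\dots,s_M,\xi_1,\dots,\xi_\delta\}$, and with columns $1/(t-\nu_i)$ and $1,t,\dots,t^{\delta-1}$. By the Cauchy--Vandermonde formula its determinant is
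\[
\det\Big[\frac1{s_j-\nu_i}\Big]\prod_{i<j}(\xi_j-\xi_i)\prod_j\frac{\sB(s_j)}{\sB(\nu_j)}.
\]
Averaging with \eqref{meas} amounts to applying to the row $\xi_j$ the functional $\chi_j(f)=\sum\xi f(\xi)/\Lambda(\xi)$, summed over the $N$ possible values $\xi$ of $\xi_j$. As the weights sum to $1$, the block $[\chi_j(t^r)]$ is invertible. Let $p_\nu$ be the polynomial of degree $<\delta$ such that every $\chi_j$ annihilates $1/(t-\nu)-p_\nu(t)$. Taking the Schur complement, the average becomes $\det[G_{\nu_i}(s_j)]/\det[1/(s_j-\nu_i)]$, with
\[
G_\nu(t)=\frac{\Lambda(\nu)}{\Lambda(t)}\Big(\frac1{t-\nu}-p_\nu(t)\Big)=\frac1{t-\nu}+\sum_\zeta\frac{c_\zeta}{t-\zeta}.
\]
Since $\deg\Lambda=\delta+1$, we have $1+\sum_\zeta c_\zeta=0$. Thus
\[
\frac1{Nz}\sum_{t^N=z}t\,G_\nu(t)=\frac1{z-x}+\sum_\zeta\frac{c_\zeta}{z-\zeta^N}
\]
is $O(z^{-2})$ at infinity. It has $\delta+2$ poles and vanishes at the $\delta$ zeros of $\alpha\bar\beta$. So it equals $\varpi(z)/((z-x)\varpi(x))$, which determines the $c_\zeta$.
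\end{proof}

\section{FRT construction of the Onsager sector}
In this section, the matrices \eqref{TT} are shown to produce the product states of the Onsager sector. Along the way we recover the known structure of this sector, in the normalization needed later.

\subsection{The chain and its duality}
The periodic chain of length $L\geq2$ has the Hamiltonian
\[
H=-\sum_{j=1}^L\sum_{r=1}^{N-1}\frac2{1-\om^{-r}}\Big((Z_{j+1}Z_j^{-1})^r+\lambda X_j^r\Big),\qquad Z_jX_j=\om X_jZ_j,\quad\lambda\in\mathbb R .
\]
Our sites are numbered in the direction opposite to that of \cite{FM}. The subspace $X_1\cdots X_L=1$ has an orthonormal basis of bond configurations $|n_1,\dots,n_L\rangle$, with $0\leq n_j<N$ and $\sum_jn_j\equiv0$ modulo $N$. On it,
\[
Z_{j+1}Z_j^{-1}=\om^{n_j},\qquad X_{j+1}=S_jS_{j+1}^{-1}=\om^{p_j},
\]
where $S_j$ raises $n_j$ by one modulo $N$, and $p_j$ has spectrum $\{0,\dots,N-1\}$. With $Q=\sum_jn_j$ and $P=\sum_jp_j$,
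\[
H=2(Q+\lambda P)-(1+\lambda)(N-1)L .
\]
Up to affine rescaling, $Q$ and $P$ are the generators of the Onsager algebra.

\begin{defn}
The Onsager sector $\cS$ is the smallest subspace that contains $\Omega=|0,\dots,0\rangle$ and is invariant under $P$ and $Q$. For an operator $O$, its orthogonal compression to $\cS$ is denoted by $O_\cS$.
\end{defn}

Define the Kramers--Wannier operator by $\langle n'|\cD|n\rangle=\tr(\sX^{n_1}\sZ^{n'_1}\cdots\sX^{n_L}\sZ^{n_L'})$. The relation $\sX\sZ=\om\sZ\sX$ gives
\begin{equation}\label{KW}
\cD\,\om^{p_j}=\om^{n_j}\cD,\qquad \cD\,\om^{n_{j+1}}=\om^{p_j}\cD .
\end{equation}
So $\cD$ exchanges $P$ and $Q$, and by Schur's lemma it is a multiple of a unitary operator. Moreover $\cD^2\Omega\propto\Omega$ and $\langle\Omega|\cD^2\propto\langle\Omega|$. With the parameters of \eqref{TT}, consider
\begin{align*}
|G\rangle&=y_{2d}^Q\cD\cdots y_1^Q\cD\,\Omega\ \propto\ y_{2d}^Qy_{2d-1}^P\cdots y_2^Qy_1^P\,\Omega,\\
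\langle\bar G|&=\langle\Omega|\cD\bar y_1^Q\cdots\cD\bar y_{2\bar d}^Q\ \propto\ \langle\Omega|\bar y_1^P\bar y_2^Q\cdots\bar y_{2\bar d}^Q .
\end{align*}
By Proposition \ref{fusion}(i), these are matrix product states:
\begin{equation}\label{MPS}
\langle n|G\rangle=\tr(U_{n_1}\cdots U_{n_L}),\qquad\langle\bar G|n\rangle=\tr(V_{n_1}\cdots V_{n_L}).
\end{equation}
Their transfer operator is $\mathbb T=\sum_nU_nV_n=\tau(\om)\cdots\tau(\om^{N-1})$. On the image of $\sE_\Lambda$, the power $\mathbb T^L$ equals $\prod_\zeta a(\zeta)$, where
\[
a(w)=\Big(\frac{1-w^{-N}}{1-w^{-1}}\Big)^L .
\]

\subsection{Pseudo-spins}
Define $z_1,\dots,z_m$, with $m=\lfloor(N-1)L/N\rfloor$, by
\[
\cP(x)=\sum_{w^N=x}a(w)=N\prod_{k=1}^m(1-z_k/x).
\]
This is Baxter's polynomial \cite{Bax88} in the variable $1/x$. Put
\[
\pi_0=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad \pi_1(z)=\cM(z)\pi_0\cM(z)^{-1}=\frac1{1-z}\begin{pmatrix}-z&-1\\z&1\end{pmatrix}.
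\]

\begin{prop}\label{sector}
The $z_k$ are negative and distinct. There is an isomorphism $\cS\cong(\CC^2)^{\otimes m}$ which sends $\Omega$ to $|0\cdots0\rangle$ and $\langle\Omega|$ to $\langle0\cdots0|$, and under which
\[
Q=N\sum_k\pi_0^{(k)},\qquad P=N\sum_k\pi_1(z_k)^{(k)},
\]
the superscript indicating the tensor factor. In particular $|G\rangle\langle\bar G|/\langle\bar G|G\rangle=\bigotimes_k\Pi(z_k)$ on $\cS$.
\end{prop}
\begin{proof}
Let $F_L(\xi)=\sum_{y^N=\xi}(1-y)^{-L}=\cP(1/\xi)/(1-\xi)^L$. For $\xi<0$,
\[
L|\xi|^{L/N}F_{L+1}=N\xi\,\frac d{d\xi}\big(|\xi|^{L/N}F_L\big).
\]
The function $|\xi|^{L/N}F_L$ vanishes at $0$. It also vanishes at $-\infty$ unless $N$ divides $L$, which is exactly the case in which $m$ does not increase with $L$. The first claim follows from Rolle's theorem, by induction from $L=1$.

By \eqref{MPS} and Proposition \ref{spec},
\[
\langle\bar G|G\rangle=\tr\mathbb T^L\propto\prod_{\Delta(z)=0}\cP(z)\propto\prod_k\Delta(z_k),
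\]
with constants independent of the $y_i,\bar y_i$. This polynomial identity extends to all parameters. Since $\cM Y(y^N)\cM=(1-z)\,y^{N\pi_1}$, it says that $\langle\Omega|\bar y_1^P\bar y_2^Q\cdots y_2^Qy_1^P|\Omega\rangle$ takes the same value in the chain and in the pseudo-spin model. The constant is fixed at $y_i=\bar y_i=1$. Differentiating, all words in $P,Q$ have the same vacuum expectation value in both.

The vacuum vector and covector are cyclic in $\cS$, because $P,Q$ are self-adjoint. They are cyclic in $(\CC^2)^{\otimes m}$ by Proposition \ref{dense}. Hence the two modules are isomorphic.
\end{proof}

For rank one idempotents $\Pi_1,\dots,\Pi_m$ we write
\[
\langle O\rangle=\tr\big(O_\cS\,\Pi_1\otimes\cdots\otimes\Pi_m\big).
\]
Such products span $\mathrm{End}(\cS)$, so these numbers determine $O_\cS$.

\begin{example}\label{gs}
The lowest eigenvector of $H$ in $\cS$ corresponds to $\Pi_k=\Pi(z_k)$, where $\Pi(z)$ is the lower spectral projector of $\pi_0+\lambda\pi_1(z)$. With $\cos\theta=(z+1)/(z-1)$ and $\varepsilon=(1+\lambda^2-2\lambda\cos\theta)^{1/2}$,
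\begin{equation}\label{gsPi}
\Pi_{00}=1-\Pi_{11}=\frac12+\frac{1-\lambda\cos\theta}{2\varepsilon},\qquad \varpi=\frac{\lambda}{(1-z)\varepsilon},\qquad \Pi_{10}=-z\varpi,
\end{equation}
and $K=\Pi_{10}/\Pi_{00}$. We call it the sector ground state, and put $\varepsilon_k=\varepsilon(z_k)$. It is the state considered in \cite{FM}. According to \cite{AMP}, it is the ground state of the chain outside an incommensurate window around $\lambda=1$. We do not use this fact.
\end{example}

\section{Local operators and correlation functions}
In this section, the results above are combined to compute $O_\cS$ for every invariant local operator $O$. The conjectures of \cite{FM} and the infinite-volume limit are then deduced.

\subsection{The finite chain}
The $\ZZ_N$-invariant operators on the bonds $1,\dots,\ell$, with $\ell\leq L$, are spanned by $O_{n'n}=|n'\rangle\langle n|$. Here $n,n'\in\{0,\dots,N-1\}^\ell$, and the sums $|n|,|n'|$ of their entries satisfy $|n'|-|n|=cN$ for an integer $c$. Taking adjoints, it is enough to treat $c\geq0$. Put
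\[
M=(N-1)\ell,\qquad q=|n|,\qquad p=M-cN .
\]
Let $J_1\leq\dots\leq J_q$ list each bond $J$ exactly $n_J$ times. Let $J_{q+1}\geq\dots\geq J_p$ list it $N-1-n'_J$ times. Define
\[
f_i(\nu)=\begin{cases}\dfrac{\om}{\nu(1-\om\nu)}\Big(\dfrac{\om(1-\nu)}{1-\om\nu}\Big)^{\ell-J_i},&i\leq q,\\[3mm]
\dfrac1{\nu(1-\om^{-1}\nu)}\Big(\dfrac{1-\nu}{1-\om^{-1}\nu}\Big)^{\ell-J_i},&i>q,\end{cases}
\qquad g_j(\nu)=\nu^{j-1}\Big(\frac{1-\nu}{1-\nu^N}\Big)^\ell .
\]
For $g=g_j$ with $1\leq j\leq M$, the product $ag$ is a Laurent polynomial with exponents in $[-(N-1)L,-1]$. Hence there are real numbers $\eta_k(g)$ with
\begin{equation}\label{gbar}
\bar g(x):=\frac1{\cP(x)}\sum_{w^N=x}a(w)g(w)=\sum_{k=1}^m\frac{\eta_k(g)}{x-z_k}.
\end{equation}

Let $\II=[-\infty,0]\subset\mathbb P^1$. Let $\Pi_k$ be of the form \eqref{Pi}, with arbitrary parameters $K_k,\bar K_k$ such that $K_k\bar K_k\neq-1$, and put $\varpi_k=(\Pi_k)_{01}$. Choose any function $K$ holomorphic near $\II$ with $K(z_k)=K_k$ and $K(0)=0$. Define
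\begin{equation}\label{G}
(\cG g)(\nu)=g(\nu)+\sum_{k=1}^m\frac{K(x)\varpi_k-1}{x-z_k}\,\eta_k(g),\qquad x=\nu^N .
\end{equation}

The contours are as follows. The curves $\Gamma_1,\dots,\Gamma_p$ are simple, closed, close to $\II$, and positively oriented around $\II$. The curves $\gamma_1,\dots,\gamma_q$ are small positive circles around $1$, on which we set $K=0$. In both families each curve encloses the next. If $c>0$, choose $c$ distinct auxiliary points outside all these curves and set $K=1$ there. Let $\nu_{p+1},\dots,\nu_M$ be all their $N$-th roots.

\begin{thm}\label{thm1}
For all $N\geq2$, $L\geq2$ and $\ell\leq L$,
\begin{equation}\label{main}
\langle O_{n'n}\rangle=\oint\prod_{i=1}^p\frac{f_i(\nu_i)\,d\nu_i}{2\pi\ri}\prod_{1\leq i<j\leq p}\frac{\nu_j-\nu_i}{\om^{-1}\nu_j-\nu_i}\ \frac{\det[(\cG g_j)(\nu_i)]_{i,j=1}^M}{\det[g_j(\nu_i)]_{i,j=1}^M},
\end{equation}
where $x_i=\nu_i^N$ runs over $\Gamma_i\cup\gamma_i$ for $i\leq q$, and over $\Gamma_i$ for $i>q$.
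\end{thm}
\begin{proof}
We start with $\Pi_k=\Pi(z_k)$ coming from generic matrices \eqref{TT}, so that $K=\beta/\alpha$ is rational.

\emph{Step 1: reduction to Section 2.} Let $w=U_{n_1}\cdots U_{n_\ell}V_{n'_1}\cdots V_{n'_\ell}$. By \eqref{MPS}, $\langle\bar G|O_{n'n}|G\rangle=\tr(w\,\mathbb T^{L-\ell})$. By Proposition \ref{fusion}(iii), $w$ is a multiple of a word as in Proposition \ref{word}, in which $(s_j)$ is $\om,\dots,\om^{N-1}$ repeated $\ell$ times. Proposition \ref{spec} then gives
\[
\langle O_{n'n}\rangle=\sum_\Lambda\Big(\prod_\zeta\frac{a(\zeta)}{\cP(\zeta^N)}\Big)\frac{\phi_\Lambda(w)}{\prod_j\Lambda(s_j)}.
\]
The products in \eqref{ftilde} telescope. Distribute the prefactor of $U_n$ as $-\om^{-h}$ over each letter $u_1(\om^h)$. Then $\tilde f_i$ becomes $-f_i$ for $i\leq q$, and $\tilde f_i=f_i$ for $i>q$.

For any $x$ one has $\prod_{\nu^N=x}\Lambda(\nu)/\sB(\nu)=1/\varpi(x)$. We can therefore insert $\nu_{p+1},\dots,\nu_M$ in the average of Proposition \ref{word}, at the cost of one factor $\varpi(x)$ for each auxiliary point. Proposition \ref{det} now applies.

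\emph{Step 2: the sum over $\Lambda$.} Each root $\zeta$ enters $[(\cG_\Lambda g_j)(\nu_i)]$ through a matrix of rank one, so the determinant is affine in the vector $(g_j(\zeta))_j$. The roots are chosen independently, with weights summing to $1$. Hence the sum over $\Lambda$ simply replaces $g(\zeta)$ by $\bar g(\zeta^N)$. The residues in $z$ of $\varpi(z)\bar g(z)/(x-z)$ sum to zero. This turns $\cG_\Lambda g$ into
\begin{equation}\label{Gphi}
g(\nu)-\bar g(x)+\varphi(x)H_g(x),\qquad H_g(x)=\sum_k\frac{\varpi_k\eta_k(g)}{x-z_k},\qquad\varphi=\frac1\varpi=K+\frac1{\bar K}.
\end{equation}

Consider the $N$ rows above an auxiliary point $x$. By \eqref{gbar}, the vectors $(g_j(\nu)-\bar g_j(x))_j$ with $\nu^N=x$ sum to zero with the weights $a(\nu)/\cP(x)$. So the determinant is linear and homogeneous in $\varphi(x)$, and the extra factor $\varpi(x)$ amounts to setting $\varphi(x)=1$. These $N$ rows then span a space containing $(H_{g_j}(x))_j$. Thus the numerator vanishes when some $x_i$, $i\leq p$, equals $x$, whatever the function $\varphi$. The integrand therefore has no poles at the auxiliary points.

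We have proved \eqref{main} with three differences: $\cG g$ is replaced by \eqref{Gphi}, the contours are those of Proposition \ref{word}, and there is a sign $(-1)^p$.

\emph{Step 3: removal of $1/\bar K$.} Fix $T$ and vary $\bar T$. The left side depends on $\bar T$ only through the values $\bar K(z_k)$. The right side depends on these values, and polynomially on the jets of $1/\bar K$ on $S_0\cup\{1\}$, of an order independent of $\bar d$. For large $\bar d$ all these data are generic and independent, by Proposition \ref{dense}. So the identity persists when the jets are set to zero. In other words, we may take $\varphi=K$ on the contours, and then \eqref{Gphi} is \eqref{G}.

\emph{Step 4: the contours.} The poles in $x_i$ now lie on $S_0$, at $1$, on $S_\infty=\{0,z_1,\dots,z_m,\infty\}$, and at the other $x_j$. Move $x_p,\dots,x_1$ across the sphere, in this order. The sign $(-1)^p$ disappears. The variable $x_i$ ends on small circles around $S_\infty$, and also around $1$ if $i\leq q$, with radii decreasing in $i$.

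This expression is a polynomial in the $\varpi_k$ and in the jets of $K$ on $S_\infty\cup\{1\}$, of an order independent of $d$. By Proposition \ref{dense} again, the identity holds for arbitrary germs of $K$ at these points with $K(0)=0$, and for arbitrary $\bar K_k$. Take the zero germ at $1$. Finally, if $K$ is holomorphic near $\II$, enlarge the circles around $S_\infty$ to $\Gamma_1,\dots,\Gamma_p$, in this order.
\end{proof}

\begin{rem}
All spin correlations follow from the diagonal case $n'=n$, which needs no auxiliary point. For instance $\langle Z_{R+1}^rZ_1^{-r}\rangle=\sum_n\om^{r|n|}\langle O_{nn}\rangle$, with $\ell=R$. Any state obtained from $\Omega$ by evolution with a time-dependent coupling $\lambda$ is a product state, so the theorem also describes its local observables.
\end{rem}

\subsection{The conjecture of Fabricius and McCoy}
The next statement replaces Wick's theorem for general $N$. Its bound does not depend on the length of the chain.

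\begin{thm}\label{thm2}
Let $O$ be a $\ZZ_N$-invariant operator on $\ell$ consecutive bonds. Then $O_\cS$ is a sum of operators, each acting on at most $(N-1)\ell$ pseudo-spins. Consequently, in the sector ground state and for all real $\lambda$,
\begin{equation}\label{few}
\langle O\rangle=\sum_{\substack{A\subset\{1,\dots,m\}\\|A|\leq(N-1)\ell}}\frac{P_A(\lambda)}{\prod_{k\in A}\varepsilon_k},
\end{equation}
where $P_A$ is a polynomial of degree at most $|A|$.
\end{thm}
\begin{proof}
Use the small circles of Step 4, with $K$ constant near each $z_k$ and zero near $0,1,\infty$. Expand each of the $M$ rows of the determinant according to \eqref{G}. Each resulting term involves a set $A$ of at most $M$ indices $k$. If some variables run around a point $z_l$ with $l\notin A$, the innermost of them encloses no pole, and the contribution vanishes. So the term depends only on the $\Pi_k$ with $k\in A$.

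It follows that $\langle O\rangle$ is annihilated by taking differences in any $M+1$ of the variables $\Pi_k$. Differences of rank one idempotents span the traceless matrices. Hence $O_\cS$ has no component in which more than $M$ tensor factors are traceless. For \eqref{few}, note that by \eqref{gsPi} the matrix $\varepsilon_k(\Pi_k-\frac12)$ is traceless and affine in $\lambda$.
\end{proof}

For $N=3$ and $\ell=1$, write $\eta_{jk}=\eta_k(g_j)$, and let $\Pi^k_{ab}$ be the entries of $\Pi_k$.

\begin{cor}\label{corFM}
For $N=3$ and every $L\geq2$,
\[
\langle Z_2Z_1^{-1}\rangle=1+\frac{3(\om-1)}L\sum_k\Pi^k_{11}+\frac32(1-\ri\sqrt3)\,\rho,
\]
where
\begin{equation}\label{rho}
\rho=-\sum_k\frac{\eta_{1k}}{z_k}\,\Pi^k_{11}+\sum_{k\neq l}\frac{\eta_{1k}\eta_{2l}-\eta_{2k}\eta_{1l}}{z_k(z_k-z_l)}\big(\Pi^k_{11}\Pi^l_{00}-\Pi^k_{10}\Pi^l_{01}\big).
\end{equation}
In particular, the conjecture \eqref{FM} holds.
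\end{cor}
\begin{proof}
Let $\rho=\langle O_{22}\rangle$. Then $\langle\om^{n_1}\rangle=1+(\om-1)\langle n_1\rangle+(\om-1)^2\rho$. Translations act trivially on $\cS$, so $\langle n_1\rangle=\langle Q\rangle/L$.

To compute $\rho$, use the formula reached in Step 3, with rational $K$ and contours around its poles. Write $\mathbf g=(g_1,g_2)$, and similarly $\bar{\mathbf g}$ and $\mathbf H=(H_{g_1},H_{g_2})$. Put $\mathbf G=\mathbf g-\bar{\mathbf g}+K\mathbf H$. Then
\[
\rho=\om^2\oint\frac{d\nu_1d\nu_2}{(2\pi\ri)^2\nu_1\nu_2}\,\frac{(1-\om^2\nu_1)(1-\om^2\nu_2)}{\om^2\nu_2-\nu_1}\ \mathbf G(\nu_1)\wedge\mathbf G(\nu_2).
\]
Only $K\mathbf H$ contributes to the first factor. In the second, $\mathbf g-\bar{\mathbf g}$ contributes through the pole $\nu_2=\om\nu_1$. Sum over the three sheets, and symmetrize the remaining double integral:
\begin{align*}
\rho={}&\oint\frac{dx}{2\pi\ri\,x}\,K\,\big(H_{g_1}-\mathbf H\wedge\bar{\mathbf g}\big)\\
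&+\oint\frac{dx_1dx_2}{(2\pi\ri)^2x_1x_2}\,\frac{x_1+x_2}{2(x_2-x_1)}\,K(x_1)K(x_2)\,\mathbf H(x_1)\wedge\mathbf H(x_2).
\end{align*}
Outside the contours, the only poles are the $z_k$. Taking residues there gives the first sum in \eqref{rho}, plus
\[
\sum_{k<l}\frac{\eta_{1k}\eta_{2l}-\eta_{2k}\eta_{1l}}{z_k-z_l}\Big(\frac{K_k}{z_k}-\frac{K_l}{z_l}\Big)\big(\varpi_k-\varpi_l+\varpi_k\varpi_l(K_k-K_l)\big).
\]
This is the second sum in \eqref{rho}, because $K\varpi=\Pi_{11}$ and $K\Pi_{00}=\Pi_{10}$. Substituting \eqref{gsPi} gives \eqref{FM}, with real $P_{kl}$.
\end{proof}

\begin{example}
For $L=3$, the $z_k$ are the zeros of $x^2+7x+1$, and $\bar{\mathbf g}=(1+2x,\,3x)/(x^2+7x+1)$. The corollary becomes
\[
\langle Z_2Z_1^{-1}\rangle=(1-\ri\sqrt3)\Big(\frac3{40}+\frac{7-3\lambda^2}{40\,\varepsilon_1\varepsilon_2}\Big)+\frac38\Big(1+\frac{\ri}{\sqrt3}\Big)\sum_{k=1}^2\frac{1-\lambda\cos\theta_k}{\varepsilon_k},
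\]
which is \cite[eq.~(29)]{FM}. For $L=4$ it gives $P_{12}=(3-2\lambda)/40$, as in \cite[eq.~(36)]{FM}.
\end{example}

\subsection{The infinite chain}
For $g=g_j$, define a measure on $\II$ by
\[
d\mu_g(y)=\frac{g(|y|^{1/N}e^{-\ri\pi/N})-g(|y|^{1/N}e^{\ri\pi/N})}{2\pi\ri}\,dy .
\]

\begin{thm}\label{thm3}
{\rm(i)} Let $\Pi_k=\Pi(z_k)$, where $\Pi$ has the form \eqref{Pi} and is independent of $L$. Assume that $K$ and $\varpi$ are holomorphic near $\II$ and that $K(0)=0$. Then $\langle O_{n'n}\rangle$ converges exponentially fast as $L\to\infty$. The limit is \eqref{main} with
\begin{equation}\label{Ginf}
(\cG g)(\nu)=g(\nu)+\int_{-\infty}^0\frac{K(x)\varpi(y)-1}{x-y}\,d\mu_g(y).
\end{equation}

{\rm(ii)} This applies to the sector ground state for $|\lambda|<1$. In that case the limit is a finite sum of integrals of algebraic functions over $\II^j$, with $j\leq(N-1)\ell$. In particular, the pair correlation at distance $R$ is an at most $(N-1)R$-fold integral.

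{\rm(iii)} For $\lambda>1$, the sector ground state satisfies $\langle O\rangle_\lambda=\langle\cD O\cD^{-1}\rangle_{1/\lambda}$. The operator $\cD O\cD^{-1}$ is local and given by \eqref{KW}, so its limit is given by {\rm(i)}.
\end{thm}
\begin{proof}
Let $w=x^{1/N}$ be the principal root, so that $|\arg w|<\pi/N$. For $h\not\equiv0$,
\[
\frac{a(\om^hw)}{a(w)}=\Big(\frac{w-1}{w-\om^{-h}}\Big)^L,\qquad\Big|\frac{w-1}{w-\om^{-h}}\Big|<1 .
\]
The pole of $g(\om^hw)$ at $w=1$ has order at most $\ell$ and is absorbed by this ratio. Hence $\bar g(x)\to g(x^{1/N})$ exponentially fast, uniformly on compact subsets of $\mathbb P^1\setminus\II$.

Let $\Gamma$ be a curve around $\II$ inside all the $\Gamma_i$. The sum in \eqref{G} equals
\[
\oint_\Gamma\frac{dy}{2\pi\ri}\,\frac{K(x)\varpi(y)-1}{x-y}\,\bar g(y).
\]
All contours are compact and independent of $L$, so we can pass to the limit. Collapsing $\Gamma$ onto $\II$ gives \eqref{Ginf}, since $g$ is bounded at $0$ and vanishes at $\infty$. This proves (i).

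For $|\lambda|<1$, both $\varepsilon$ and $\Pi_{00}$ are positive on $\II$, so \eqref{gsPi} satisfies the hypotheses of (i). Expand the $M$ rows according to \eqref{Ginf} and integrate over the $\nu_i$ first. These integrals are iterated residues of algebraic functions. At most $M$ integrals over $y$ remain, which proves (ii).

For (iii), observe that $\cD\Omega$ is proportional to the projection of $\Omega$ on the kernel of $P$, so it lies in $\cS$. Thus $\cD$ preserves $\cS$. It is a multiple of a unitary operator and conjugates $Q+\lambda P$ into $\lambda(Q+\lambda^{-1}P)$. It therefore exchanges the two sector ground states.
\end{proof}

\begin{example}
Let $N=3$ and $|\lambda|<1$. Evaluate $\Pi$ at $-s^3$ and $\Pi'$ at $-s'^3$, using \eqref{gsPi}. The limit of \eqref{rho} is the double integral expected in \cite{FM}:
\[
\rho=\frac{3\sqrt3}{2\pi}\int_0^\infty\frac{\Pi_{11}\,ds}{1+s^3}-\frac{27}{4\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{s'^3\,(\Pi_{11}\Pi'_{00}-\Pi_{10}\Pi'_{01})\,ds\,ds'}{(1+s^3)(1+s'^3)(s^2+ss'+s'^2)}.
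\]
\end{example}

\section{Concluding remarks}
The action of all invariant local operators in the Onsager sector of the ferromagnetic state has been determined, for every $N$ and every length. The length enters \eqref{main} only through the zeros $z_k$ and the residues $\eta_k$, and the state enters only through the matrices $\Pi_k$.

The other Onsager sectors are not treated here. They are needed for the ground state in the incommensurate window and for positive temperature. We expect Theorem \ref{thm2} to hold in every sector, but we have no proof. At $\lambda=1$, Theorems \ref{thm1} and \ref{thm2} hold, whereas the contours of Theorem \ref{thm3} are pinched and the limit requires a separate analysis.

Finally, it was asked in \cite{BBC} whether the Painlev\'e equations of the Ising model can be derived from the Onsager algebra. We do not answer this question. Formula \eqref{main} is uniform in $N$, and may help to decide whether such equations have an analogue for $N\geq3$.

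\begin{thebibliography}{99}
\bibitem{AMP} G. Albertini, B.M. McCoy and J.H.H. Perk, \emph{Commensurate-incommensurate transition in the ground state of the superintegrable chiral Potts model}, Phys. Lett. A 135 (1989) 159.
\bibitem{AMPT} G. Albertini, B.M. McCoy, J.H.H. Perk and S. Tang, \emph{Excitation spectrum and order parameter for the integrable $N$-state chiral Potts model}, Nucl. Phys. B 314 (1989) 741.
\bibitem{AP09} H. Au-Yang and J.H.H. Perk, \emph{Eigenvectors in the superintegrable model II: ground state sector}, J. Phys. A 42 (2009) 375208.
\bibitem{AP11} H. Au-Yang and J.H.H. Perk, \emph{Spontaneous magnetization of the integrable chiral Potts model}, J. Phys. A 44 (2011) 445005.
\bibitem{BBC} P. Baseilhac, S. Belliard and N. Cramp\'e, \emph{FRT presentation of the Onsager algebras}, Lett. Math. Phys. 108 (2018) 2189.
\bibitem{Bax88} R.J. Baxter, \emph{The superintegrable chiral Potts model}, Phys. Lett. A 133 (1988) 185.
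\bibitem{Bax05} R.J. Baxter, \emph{The order parameter of the chiral Potts model}, J. Stat. Phys. 120 (2005) 1.
\bibitem{BS} V.V. Bazhanov and Yu.G. Stroganov, \emph{Chiral Potts model as a descendant of the six-vertex model}, J. Stat. Phys. 59 (1990) 799.
\bibitem{CJ} I. Camp and N.G. Jones, \emph{Matrix-product state skeletons in Onsager-integrable quantum chains}, preprint (2025).
\bibitem{Dav} B. Davies, \emph{Onsager's algebra and superintegrability}, J. Phys. A 23 (1990) 2245.
\bibitem{DG} L. Dolan and M. Grady, \emph{Conserved charges from self-duality}, Phys. Rev. D 25 (1982) 1587.
\bibitem{FM} K. Fabricius and B.M. McCoy, \emph{Correlation functions for the three state superintegrable chiral Potts spin chain of finite lengths}, arXiv:1001.0614.
\bibitem{FS} Y.V. Fyodorov and E. Strahov, \emph{An exact formula for general spectral correlation function of random Hermitian matrices}, J. Phys. A 36 (2003) 3203.
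\bibitem{GIPS} G. von Gehlen, N. Iorgov, S. Pakuliak and V. Shadura, \emph{Baxter--Bazhanov--Stroganov model: separation of variables and Baxter equation}, arXiv:nlin/0603028.
\bibitem{vGR} G. von Gehlen and V. Rittenberg, \emph{$Z_n$-symmetric quantum chains with an infinite set of conserved charges and $Z_n$ zero modes}, Nucl. Phys. B 257 (1985) 351.
\bibitem{GKS} F. G\"ohmann, A. Kl\"umper and A. Seel, \emph{Integral representations for correlation functions of the XXZ chain at finite temperature}, J. Phys. A 37 (2004) 7625.
\bibitem{GMN} N. Grosjean, J.M. Maillet and G. Niccoli, \emph{On the form factors of local operators in the Bazhanov--Stroganov and chiral Potts models}, arXiv:1309.4701.
\bibitem{IPSTG} N. Iorgov, V. Shadura, Yu. Tykhyy, S. Pakuliak and G. von Gehlen, \emph{Spin operator matrix elements in the superintegrable chiral Potts quantum chain}, arXiv:0912.5027.
\bibitem{JMMN} M. Jimbo, K. Miki, T. Miwa and A. Nakayashiki, \emph{Correlation functions of the XXZ model for $\Delta<-1$}, Phys. Lett. A 168 (1992) 256.
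\bibitem{KMT} N. Kitanine, J.M. Maillet and V. Terras, \emph{Correlation functions of the XXZ Heisenberg spin-$\frac12$ chain in a magnetic field}, Nucl. Phys. B 567 (2000) 554.
\bibitem{NPT} G. Niccoli, H. Pei and V. Terras, \emph{Correlation functions by separation of variables: the XXX spin chain}, arXiv:2005.01334.
\bibitem{Ons} L. Onsager, \emph{Crystal statistics I}, Phys. Rev. 65 (1944) 117.
\bibitem{Skl} E.K. Sklyanin, \emph{Separation of variables: new trends}, Prog. Theor. Phys. Suppl. 118 (1995) 35.
\bibitem{Tar} V.O. Tarasov, \emph{Cyclic monodromy matrices for the $R$-matrix of the six-vertex model and the chiral Potts model with fixed spin boundary conditions}, Int. J. Mod. Phys. A 7, Suppl. 1B (1992) 963.
\bibitem{VMY} E. Vernier, Y. Miao and M. Yamazaki, \emph{Lattice non-invertible symmetry from non-commuting transfer matrices}, arXiv:2606.25660.
\bibitem{Zhu} H. Zhu, \emph{A symmetry formula for correlation functions in the superintegrable chiral Potts spin chain}, arXiv:2603.27930.
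\end{thebibliography}

\end{document}
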